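\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,indentfirst,geometry}
\def\id{\operatorname{id}}
\def\ad{\operatorname{ad}}
\def\Imm{\operatorname{Im}}
\def\Span{\operatorname{Span}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ann{\operatorname{Ann}}
\def\soc{\operatorname{soc}}
\def\rad{\operatorname{rad}}
\def\tr{\operatorname{tr}}
\def\charr{\operatorname{char}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\sloppy
\hfill{16W99, 16S50 (MSC2020)}
\begin{center}
{\Large Extremal and subextremal Rota---Baxter operators\\[2pt]
on matrix algebras over arbitrary fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Over an arbitrary field $F$, we classify the Rota---Baxter operators $R$ on $M_n(F)$, $n\geq3$,
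whose minimal polynomial has degree at least $2n-2$.
In weight zero they form one class, of degree $2n-1$.
In nonzero weight there is one class of degree $2n-1$, and there are six classes (three if $n=3$) of degree $2n-2$.
More generally, we classify all $R$ for which $1,R(1),\ldots,R^{n-1}(1)$ are linearly independent.
For weight zero and characteristic zero, we also find all possible degrees when $n$ is even,
and all but one when $n$ is odd.
\end{abstract}

\section{Introduction}

Fix a field $F$ and a scalar $\lambda\in F$. A Rota---Baxter operator (RB-operator) of weight~$\lambda$
on an $F$-algebra $A$ is a linear map $R\colon A\to A$ such that
\begin{equation}\label{RB}
R(x)R(y)=R(R(x)y+xR(y)+\lambda xy),\qquad x,y\in A.
\end{equation}
The identity goes back to G.~Baxter~\cite{Baxter}; the general theory is presented in~\cite{Guo}.
On $M_n(F)$, such operators encode the solutions of the associative Yang---Baxter equation
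and of its weighted version~\cite{Aguiar,Unital,ZGZ}.

We write $\deg R$ for the degree of the minimal polynomial of~$R$.
Two RB-operators on $M_n(F)$ are \emph{equivalent} if one is obtained from the other by conjugating with automorphisms
and transpose and, when $\lambda\neq0$, by applying $\phi(R)=-R-\lambda\id$.

In characteristic zero, V.~Gubarev showed that $\deg R\leq 2n-1$~\cite{Unital,Spectrum}.
He recently proved that an operator of degree $2n-1$ is equivalent to a multiple of $B_0$ if $\lambda=0$,
and to $\lambda B_1$ if $\lambda\neq0$~\cite[Theorem~1.1]{Extremal}. Here
$$
B_0(e_{ij})=\begin{cases}\sum\limits_{r\geq0}e_{i+r,j+r+1},&i\leq j,\\ -\sum\limits_{r\geq1}e_{i-r,j-r+1},&i>j,\end{cases}
\qquad
B_1(e_{ij})=\begin{cases}\sum\limits_{r\geq1}e_{i+r,j+r},&i\geq j,\\ -\sum\limits_{r\geq0}e_{i-r,j-r},&i<j\end{cases}
$$
are the operators arising from the B\'ezout operator~\cite{OP}.
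We remove the restriction on the characteristic and extend the classification below the maximal degree.

Let us describe the operators which appear. For $0\leq s\leq n$, index the matrix units by
$\Omega=\{-s,\ldots,n-s-1\}$ and put $\Omega'=\{i\in\Omega\mid i+1\in\Omega,\ i\neq-1\}$.
A \emph{datum} $(s,\prec,\sim)$ consists of $s$, a linear order $\prec$ on $\Omega$, and an equivalence relation $\sim$ on $\Omega'$
with the following property. For every class $C$, the sets $C$ and $C+1$ are intervals of $(\Omega,\prec)$,
and the map $i\mapsto i+1$ preserves $\prec$ on~$C$. Put
$$
A_0=\Span\{e_{ij}\mid i\succ j\text{ or }i=j\geq0\},\qquad
A_1=\Span\{e_{ij}\mid i\prec j\text{ or }i=j<0\}.
$$
On $A_0$, let $\Phi_0(e_{ij})=e_{i+1,j+1}$ if $i\sim j$.
On $A_1$, let $\Phi_1(e_{ij})=e_{i-1,j-1}$ if $i-1\sim j-1$.
On the remaining matrix units, let these maps vanish. Define
\begin{equation}\label{eq:B}
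B_{s,\prec,\sim}=\sum_{r\geq1}\Phi_0^r\ \text{ on }A_0,\qquad
B_{s,\prec,\sim}=-\sum_{r\geq0}\Phi_1^r\ \text{ on }A_1.
\end{equation}
Thus $B_1$ corresponds to $s=0$, the usual order, and a single class.
We need six more data, all with $s=0$:
\begin{itemize}
\item[(I)] the classes are $\{0,\ldots,n-3\}$ and $\{n-2\}$; $0\prec1\prec\ldots\prec n-2$, and $n-1$ is either first or last;
\item[(II)] the classes are $\{0\}$ and $\{1,\ldots,n-2\}$; $1\prec2\prec\ldots\prec n-1$, and $0$ is either first or last;
\item[(III)] the classes are the even and the odd elements of $\Omega'$; $i\prec i+2$ for all $i$,
and the even elements of $\Omega$ either all precede or all follow the odd ones.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F$ be any field, let $n\geq3$, and let $R$ be an RB-operator of weight $\lambda$ on $M_n(F)$ with $\deg R\geq2n-2$.

a) If $\lambda=0$, then $R$ is equivalent to $B_0$ and $\deg R=2n-1$. In particular, the degree $2n-2$ does not occur.

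b) If $\lambda\neq0$, then either $\deg R=2n-1$ and $R$ is equivalent to $\lambda B_1$,
or $\deg R=2n-2$ and $R$ is equivalent to $\lambda B_{0,\prec,\sim}$ for one of the data (I)--(III).
These six operators have degree $2n-2$. They are pairwise inequivalent for $n\geq4$ and form three classes for $n=3$.

For $n=2$, an operator with $\deg R\geq3$ is equivalent to $B_0$ or to $\lambda B_1$.
\end{theorem}

We deduce it from a wider classification. Call $R$ \emph{regular} if $1,R(1),\ldots,R^{n-1}(1)$ are linearly independent.

\begin{theorem}\label{thm:regular}
Let $F$ be any field.

a) For $n\geq3$, every regular RB-operator of weight $0$ on $M_n(F)$ is equivalent to $B_0$.

b) The maps $B_{s,\prec,\sim}$ are regular RB-operators of weight $1$.
Every regular RB-operator of weight $1$ on $M_n(F)$ is conjugate by an automorphism to $B_{s,\prec,\sim}$ for exactly one datum.
\end{theorem}

The gap in Theorem~\ref{thm:main}a is the first of a long series.

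\begin{theorem}\label{thm:degrees}
Over any field, every odd $d\leq2n-1$ and every even $d\leq n$ is the degree of an RB-operator of weight $0$ on $M_n(F)$.
If $\charr F=0$ and such an operator has even degree $d$, then $d\leq n+1$.
\end{theorem}

So in characteristic zero the list of degrees is complete for even $n$.
For odd $n\geq5$ we have not decided whether $d=n+1$ occurs.

For $n=3$, under restrictions on the field, the corresponding classifications are contained in~\cite{GG} and~\cite{M3}.
The combinatorics of our data is not new: for $s=0$ they are the associative Belavin---Drinfeld structures of
T.~Schedler~\cite{Schedler}, generalized by A.~Polishchuk~\cite{Polishchuk}.
There they parametrize unitary trigonometric solutions of the associative Yang---Baxter equation over~$\mathbb C$.
In Theorem~\ref{thm:regular}b no unitarity is assumed.

We outline the proofs. In characteristic $p$, the minimal polynomial of $R(1)$ has degree at most~$p$~\cite{Spectrum},
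so the normal forms of $R(1)$ used in~\cite{Extremal} are not available.
We work instead with the one-parameter group $\sum_j R^j(1)t^j$ (Lemma~\ref{lem:g}).
In weight zero it turns $F^n$ into a faithful module over a truncated divided power algebra.
The smallest such modules are found in Lemma~\ref{lem:module}, and they determine $\Imm R$ (Lemma~\ref{lem:image}).
In nonzero weight the group gives a grading, from which the datum is read off.
Two ideas are taken from~\cite{Extremal}: viewing $R^{-1}$ as an inner derivation,
and recovering $R$ from the endomorphisms $\Phi_0,\Phi_1$.

\section{AI usage}

This paper, including its proofs, was produced by an AI model (Claude) starting from~\cite{Extremal}.
No computer algebra system or proof assistant was used.

\section{Preliminaries}

Throughout, $V=F^n$ and $A=\End V=M_n(F)$. Covectors are written to the left of matrices,
and $w\eta$ is the matrix built from $w\in V$ and $\eta\in V^*$.
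For an RB-operator $R$ of weight $\lambda$, put
$$
N_j=R^j(1),\qquad S=\Span\{N_j\mid j\geq0\},\qquad m=\dim S.
$$
Thus $R$ is regular if and only if $m\geq n$.

Let $A[\varepsilon]=A\oplus\varepsilon A$, where $\varepsilon$ is central and $\varepsilon^2=\lambda\varepsilon$.
Identity~\eqref{RB} says exactly that the graph
$$
G=\{R(x)+\varepsilon x\mid x\in A\}
$$
is a subalgebra. This point of view is standard, see~\cite{STS}.
The series in the next lemma is the one from Spitzer's identity~\cite{Guo}.

\begin{lemma}\label{lem:g}
The rational function $g(t)=(\id-tR)^{-1}(1)=\sum_j N_jt^j$ satisfies
$$
(1+t\varepsilon)g(t)\in1+G,\qquad g(t)g(u)=g(t+u+\lambda tu),
$$
and its entries lie in $F[t,(1+\lambda t)^{-1}]$.
\end{lemma}

\begin{proof}
Extend scalars to $F(t,u)$. The inclusion $(1+t\varepsilon)h\in1+G$ means $h-1=tR(h)$, so it characterizes $h=g(t)$.
The set $1+G$ is closed under multiplication, and $(1+t\varepsilon)(1+u\varepsilon)=1+(t+u+\lambda tu)\varepsilon$.
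This gives the product formula.
Since $g(0)=1$, the matrix $g(u)$ is invertible and $g(t)=g(t+(1+\lambda t)u)g(u)^{-1}$.
The right side has no pole at any $t_0\in\overline F$ with $1+\lambda t_0\neq0$.
\end{proof}

Let $\Gamma$ be the divided power algebra, with basis $\gamma_0=1,\gamma_1,\ldots$ and product
$\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$. Put $J_m=\Span\{\gamma_j\mid j\geq m\}$ and $\Gamma_m=\Gamma/J_m$.

\begin{lemma}\label{lem:module}
Let $W$ be a finite-dimensional $\Gamma$-module with $\Ann W\subseteq J_m$, where $m\geq1$.
Then $\dim W\geq m$. If $\dim W=m$, then $W\cong\Gamma_m$ or $W\cong\Gamma_m^*$.
\end{lemma}

\begin{proof}
In characteristic zero, $\Gamma=F[\gamma_1]$ and the Jordan form gives the claim.
Let $\charr F=p$. We use induction on $m$. The case $m=1$ is clear, since $\gamma_j^p=0$ for $j\geq1$.
If $\dim W=m$, it suffices to show that $W$ or $W^*$ is cyclic, for then $\Ann W=J_m$ by dimension.

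Write $m=cq+r$, where $q\geq1$ is a power of $p$, $1\leq c<p$, and $1\leq r\leq q$.
By Lucas' theorem, $T=\Span\{\gamma_i\mid i<q\}$ is a local subalgebra isomorphic to $\Gamma_q$,
its socle is spanned by $\sigma=\gamma_{q-1}$, and $z=\gamma_q$ satisfies
$\gamma_iz^j=j!\,\gamma_{jq+i}$ for $i<q$, $j<p$.

Let $h$ be maximal with $\sigma z^{h-1}W\neq0$. Then $c\leq h\leq p$.
Choose $e\in W$ and $\eta\in W^*$ with $\eta\sigma z^{h-1}e=1$, and put $P=\bigoplus_{j<h}Tz^j$.
The form $(a,b)\mapsto\eta abe$ on $P$ is nondegenerate.
Indeed, a nonzero $a\in P$ has a nonzero $T$-multiple in $\bigoplus_{j<h}F\sigma z^j$,
and after multiplication by a suitable $z^i$, $i<h$, this multiple acts as a nonzero scalar times $\sigma z^{h-1}$.
Hence we have a decomposition of $T$-modules
$$
W=Pe\oplus M,\qquad M=\{w\mid\eta Pw=0\},\qquad \dim Pe=hq.
$$
If $h>c$, then $\dim W\geq(c+1)q\geq m$, and in the case of equality $W=Pe$ is cyclic.

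Let $h=c$. Write $z^ce=be+u$ with $b\in P$, $u\in M$, and put $\chi=z^c-b$, so that $\chi e=u$.
For $a\in T$ we have
\begin{equation}\label{eq:ann}
au=0\ \text{ and }\ a\chi M=0\quad\Longrightarrow\quad a\in J_r.
\end{equation}
Indeed, $a\chi$ then kills both $Pe$ and $M$, so $a\chi\in J_m$.
Since $ab\in\Span\{\gamma_j\mid j<cq\}$, this forces $a\in J_r$.
In particular, $\Ann_TM\subseteq J_r$. Regard $M$ as a $\Gamma$-module through $\Gamma\to\Gamma_q\cong T$.
By induction $\dim M\geq r$, and so $\dim W\geq m$.

Suppose that $\dim W=m$. Then $M\cong\Gamma_r$ or $M\cong\Gamma_r^*$.
Let $\theta\in M^*$ be the restriction of $\eta z^c$.
Passing to $W^*$ interchanges $e,M,u$ with $\eta,M^*,\theta$.
If $Tu=M$, then $e$ generates $W$; if $\theta T=M^*$, then $\eta$ generates $W^*$.
Assume that neither holds. By duality we may take $M\cong\Gamma_r$, and then $u\in\rad M$.

As $\dim\theta T<r$, there is $a\in T\setminus J_r$ whose image lies in the socle of $\Gamma_r$ and for which $\theta a=0$.
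Then $au=0$, and $aM$ is a line $Fw_0$ killed by $\rad T$.
From $Pz\subseteq P+Tz^c$ and $\theta(aM)=0$ we get $zw_0\in M$.
So $zw_0\in M\cap aW=Fw_0$, and $zw_0=0$ because $z$ is nilpotent.
Further, $\sigma be=\sigma z^ce-\sigma u=0$, whence $\sigma b=0$ and $b\in(\rad T)P$.
Therefore $a\chi M=F\chi w_0=0$, which contradicts~\eqref{eq:ann}.
\end{proof}

\section{Weight zero}\label{sec:zero}

In this section $\lambda=0$. Put $I=\Imm R$ and $K=\ker R$.
By~\eqref{RB}, $I$ is a subalgebra and $K$ is an $I$-bimodule, hence an $S$-bimodule.
Also $1\notin I$, since $R(x)=1$ would give $1=R(2x)=2$.

By Lemma~\ref{lem:g}, $g(t)$ is a polynomial and $g(t)g(u)=g(t+u)$.
So $N_m=0$, the elements $N_0,\ldots,N_{m-1}$ form a basis of $S$, and $\gamma_j\mapsto N_j$ identifies $\Gamma_m$ with $S$.
Lemma~\ref{lem:module} gives $m\leq n$.
Conjugation by $(1+t\varepsilon)g(t)\in1+G$ preserves $G$, so
\begin{equation}\label{eq:equiv}
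R(g(t)xg(-t))=g(t)R(x)g(-t).
\end{equation}
Put $\omega=N_{m-1}$. Then $K\cap S=F\omega$.

The first assertion of the following lemma is~\cite[Lemma~8a]{Spectrum}.

\begin{lemma}\label{lem:bimodule}
Let $y\in\Imm R^{i+1}$ and $x\in\ker R^{i+1}$. Then $yx,xy\in\ker R^{i+1}$.
Moreover, $R^i(yx)=yR^i(x)$ and $R^i(xy)=R^i(x)y$.
\end{lemma}

\begin{proof}
The case $i=0$ is clear. For $i\geq1$, write $y=R(y')$ with $y'\in\Imm R^i$.
By~\eqref{RB}, $R^i(yx)=R^{i-1}(yR(x))-R^i(y'R(x))$.
By induction, the first term equals $yR^i(x)$, which lies in $K$, and the second one vanishes.
The product $xy$ is treated symmetrically.
\end{proof}

Taking $x=1$ and $i=m-1$, we obtain
\begin{equation}\label{eq:top}
R^{2m}=0,\qquad R^{m-1}(y)=y\omega=\omega y\quad\text{for }y\in\Imm R^m.
\end{equation}

\begin{lemma}\label{lem:even}
Suppose that $R^{2m-1}\neq0$. Then $\omega$ has rank at least $2$ and $n\geq m+1$. If $m\geq2$, then $n\geq m+2$.
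\end{lemma}

\begin{proof}
We may assume that $F=\overline F$. Choose $y\in\Imm R^m$ with $y\omega=R^{m-1}(y)\neq0$.

We claim that $y\omega\notin F\omega$. Otherwise, after scaling, $1-y\in\ker R^{m-1}$.
Write $y=R(y')$ with $y'\in\Imm R^{m-1}$.
By Lemma~\ref{lem:bimodule}, $y^2\equiv y$ and $yy'\equiv y'\equiv y'y$ modulo $\ker R^{m-1}$. Hence
$$
\omega=R^{m-1}(y^2)=R^m(yy'+y'y)=2R^m(y')=2\omega,
$$
a contradiction. So $y$ acts on $\omega V$ as a nonscalar operator, and $\dim\omega V\geq2$.

Let $v\in\omega V$ be an eigenvector of $y$, say $yv=\mu v$. The line $Fv$ is an $S$-submodule.
Suppose that a nonzero $a\in S$ annihilates $V/Fv$. Then $ya=\mu a$.
For some $i<m$, the element $R^i(a)$ is a nonzero multiple of $\omega$.
Lemma~\ref{lem:bimodule} gives $yR^i(a)=\mu R^i(a)$, contrary to the claim.
Thus $V/Fv$ is a faithful $S$-module, and $n\geq m+1$ by Lemma~\ref{lem:module}.

Assume that $n=m+1$ and $m\geq2$. Then $V/Fv$ is isomorphic to $S$ or to $S^*$.
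In the first case $V\cong S\oplus F$, and $\omega$ has rank one.
Hence $V/Fv\cong S^*\not\cong S$, and in particular $\soc S\neq F\omega$.
As $S^*$ has a one-dimensional socle, $\dim\soc V\leq2$, so $\soc V=\omega V$.
The same argument for the transposed operator gives $\soc V^*=V^*\omega$.
Therefore $\soc S\subseteq\omega A\cap A\omega=\omega A\omega$.

The coefficient of $t^{2m-2}$ in~\eqref{eq:equiv} gives $R(\omega x\omega)=\omega R(x)\omega$.
So $S\cap\omega A\omega$ is an $R$-invariant subspace of $S$ larger than $F\omega$, and it must contain $N_{m-2}$.
Write $N_{m-2}=\omega x\omega$. Then $\omega=\omega R(x)\omega$ and
$$
N_{m-2}=\omega x\omega R(x)\omega=N_{m-2}R(x)\omega\in K,
$$
which is false.
\end{proof}

Next we find the image of a regular operator.

\begin{lemma}\label{lem:image}
Let $m=n\geq3$, or let $n=2$ and $R^2\neq0$. Then, up to transpose, $I=\Hom(V,U)$ for a hyperplane $U\subset V$.
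\end{lemma}

\begin{proof}
We may assume that $F=\overline F$, since $U=IV$ is defined over the ground field.
If $I$ acted nontrivially on every composition factor of $V$, it would contain a unipotent matrix, and hence~$1$.
So one of the factors is a line on which $I$ acts by zero.
If there are two factors, then $I\subseteq\Hom(V,U)$ up to transpose.
This settles the case $n=2$, since $R$ is nilpotent and $R^2\neq0$ forces $\dim I\geq2$.

Let $n\geq3$. If there are two factors, then $I\to\End U$ is onto by Burnside's theorem,
and its kernel is zero or all of $\Hom(V/U,U)$. So either the lemma holds or $\dim K=2n-1$.
If there are at least three factors, then $I\oplus F1$ lies in the stabilizer of a flag $0\subsetneq U_1\subsetneq U_2\subsetneq V$,
which has codimension at least $2n-3$. Therefore it suffices to exclude two cases:
\begin{itemize}
\item[(i)] $\dim K\geq2n-1$;
\item[(ii)] $\dim K=2n-2$, and $I\oplus F1$ is the stabilizer of a flag.
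\end{itemize}

By Lemma~\ref{lem:module}, up to transpose $V\cong S^*$.
Thus $V$ has a basis $v_0,\ldots,v_{n-1}$ with $N_jv_i=\binom ij v_{i-j}$,
and $\omega=v_0\xi$, where $\xi$ is the coordinate of $v_{n-1}$.
The module $V^*$ is free of rank one, generated by any $\eta$ with $\eta v_0\neq0$.
Consequently, $S$ is its own centralizer in $A$.

For $0\neq x\in K$, the polynomial $f_x(t)=g(t)xg(-t)$ has coefficients in $K$.
Since $g(u)f_x(t)g(-u)=f_x(t+u)$, its leading coefficient commutes with $S$, and so lies in $K\cap S=F\omega$.
It follows that
\begin{equation}\label{eq:dimK}
\dim K\leq1+\max_{x\in K}\deg f_x.
\end{equation}

In case (i), some $x\in K$ has $\deg f_x=2n-2$, and we may assume that $\xi xv_0=1$.
Then $\xi x$ generates $V^*$, so $K\supseteq\omega xS=v_0V^*$.
The matrix $1-x\omega$ maps $V$ into $\ker\xi$, and $N_{n-2}$ maps $\ker\xi$ into $Fv_0$.
Hence $N_{n-2}=N_{n-2}x\omega+N_{n-2}(1-x\omega)\in K$, a contradiction.

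In case (ii), $K$ is a bimodule over the diagonal matrices in a suitable basis, so it is spanned by matrices of rank one.
By~\eqref{eq:dimK}, it contains some $w\eta$ with $\deg g(t)w+\deg\eta g(t)\geq2n-3$.
As $K$ is an $S$-bimodule, $\dim K\geq\dim Sw\cdot\dim\eta S$. We show that this product is at least $2n$.

If $\eta v_0\neq0$, then $\dim\eta S=n$, while $\dim Sw\geq2$ because $\deg g(t)w\geq n-2\geq1$.
Let $\eta v_0=0$. Then $\eta\omega=0$, so $\eta N_{n-2}\neq0$ and $\xi w\neq0$.
Since $N_{n-2}V=\Span\{v_0,(n-1)v_1\}$, we have $n-1\neq0$ in $F$ and $\eta v_1\neq0$.
The covector $\eta N_{j-1}$ vanishes on $v_0,\ldots,v_{j-1}$ and takes the value $j\,\eta v_1$ on $v_j$.
At least $n/2$ of the integers $j=1,\ldots,n-1$ are nonzero in $F$, because the two extreme ones are nonzero
and no two consecutive ones vanish. Hence $\dim\eta S\geq\lceil n/2\rceil$.
The last nonzero coordinates of $w,N_1w,N_{n-2}w,N_{n-1}w$ have indices $n-1,n-2,1,0$.
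So $\dim Sw\geq\min\{4,n\}$, and the product is again at least $2n$.
\end{proof}

\begin{lemma}\label{lem:unique}
All RB-operators of weight zero with $R^2\neq0$ whose image has the form $\Hom(V,U)$, where $U$ is a hyperplane,
are conjugate to each other by automorphisms.
\end{lemma}

\begin{proof}
If $xU\neq0$ for some $x\in K$, then $I=IxI\subseteq K$ and $R^2=0$.
As $\dim K=n$, we get $K=\{x\mid xU=0\}$ and $A/K=\Hom(U,V)$.
The inverse of $R$ is a bijection $\delta\colon I\to\Hom(U,V)$ with $\delta(bc)=b\delta(c)+\delta(b)c$.
Fix $u_0\in U$ and $\eta_0\in V^*$ with $\eta_0u_0=1$, and define $X\colon U\to V$ by $Xu=-\delta(u\eta_0)u_0$.
Taking $c=u\eta_0$ and evaluating at $u_0$, we find
$$
\delta(b)u=bXu-Xbu,\qquad b\in I,\ u\in U.
$$
So $R$ is determined by the pair $(U,X)$.

No nonzero subspace $W\subseteq U$ is $X$-invariant, for $\delta$ would embed $\Hom(V,W)$ in the smaller space $\Hom(U,W)$.
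Put $U_0=V$ and $U_{j+1}=\{u\in U\mid Xu\in U_j\}$.
This chain decreases strictly until it reaches zero, and $X$ embeds $U_{j+1}/U_{j+2}$ in $U_j/U_{j+1}$.
Hence $\dim U_j=n-j$. For $0\neq w\in U_{n-1}$, the vectors $w,Xw,\ldots,X^{n-1}w$ form a basis of $V$,
and the first $n-1$ of them span $U$. Thus the pair $(U,X)$ is unique up to a change of basis.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}a and~\ref{thm:regular}a]
Let $n\geq3$ and $\deg R\geq2n-2$. By~\eqref{eq:top}, $m\geq n-1$, and Lemma~\ref{lem:even} excludes $m=n-1$.
So $R$ is regular. By Lemmas~\ref{lem:image} and~\ref{lem:unique}, all regular operators are equivalent.
The same lemmas show that for $n=2$ all operators with $R^2\neq0$ are equivalent.

The map $B_0$ satisfies~\eqref{RB} over $\mathbb Q$~\cite[Example~5.18]{Unital}.
It has integer coefficients, so it satisfies~\eqref{RB} over every field.
We have $B_0^{n-1}(e_{n1})=\pm e_{11}$ and $B_0^{n-1}(e_{11})=e_{1n}$.
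Hence $\deg B_0\geq2n-1$, and $B_0$ belongs to the class just found.
Finally, $B_0^{2n-1}=0$ by~\eqref{eq:top} and Lemma~\ref{lem:even}.
\end{proof}

\section{Nonzero weight}

Replacing $R$ by $\lambda^{-1}R$, we assume that $\lambda=1$.
Identify $A[\varepsilon]$ with $A\times A$ by $\varepsilon\mapsto(1,0)$. Then
$$
G=\{(x+R(x),R(x))\mid x\in A\}=\{(a,b)\mid R(a)=(R+\id)(b)\}.
$$
By Lemma~\ref{lem:g}, $g(t)=\sum_{i\in\mathbb Z}(1+t)^ie_i$, where the $e_i$ are orthogonal idempotents with sum~$1$.
The series $(1+t)^i$ are linearly independent, so $S=\Span\{e_i\}$.
Thus exactly $m$ of the $e_i$ are nonzero, and $m\leq n$.

Put $f_i=(e_i,e_{i+1})$. Comparing the coefficients of the powers of $1+t$ in the inclusion $((1+t)g(t),g(t))\in1+G$,
we get $f_i\in G$ for $i\neq-1$ and $f_{-1}\in1+G$. Consequently,
$$
G=\bigoplus_{i,j}G_{ij},\qquad G_{ij}=f_iGf_j\subseteq A_{ij}\times A_{i+1,j+1},\qquad A_{ij}=e_iAe_j.
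$$

Let $A_0$ and $A_1$ be the generalized eigenspaces of $R$ for $0$ and $-1$.
Define nilpotent operators $\Phi_0=R(R+\id)^{-1}$ on $A_0$ and $\Phi_1=(R+\id)R^{-1}$ on $A_1$,
and let $k$ and $l$ be their nilpotency indices.

\begin{lemma}\label{lem:grading}
a) $A_0,A_1$ are subalgebras, and $\Phi_0,\Phi_1$ are their endomorphisms.

b) $A_{ij}=(A_0\cap A_{ij})\oplus(A_1\cap A_{ij})$. The map $\Phi_0$ raises both indices by one, and $\Phi_1$ lowers them by one.
In particular, the minimal polynomial of $R$ is $X^k(X+1)^l$, and
\begin{equation}\label{eq:Gij}
G_{ij}=\{(x,\Phi_0x)\mid x\in A_0\cap A_{ij}\}\oplus\{(\Phi_1y,y)\mid y\in A_1\cap A_{i+1,j+1}\}.
\end{equation}

c) $e_i\in A_0$ and $\Phi_0e_i=e_{i+1}$ for $i\geq0$; $e_i\in A_1$ and $\Phi_1e_i=e_{i-1}$ for $i<0$.
Hence $\{i\mid e_i\neq0\}=\{-s,\ldots,m-s-1\}$ for some $0\leq s\leq m$.
\end{lemma}

\begin{proof}
Consider the eventually zero sequences $x_0,x_1,\ldots$ with $(x_r,x_{r+1})\in G$ for all $r$.
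By the description of $G$, these are exactly the sequences $x_r=\Phi_0^rx_0$ with $x_0\in A_0$.
In the same way, the condition $(x_{r+1},x_r)\in G$ describes $A_1$ and $\Phi_1$.
Such sequences can be multiplied termwise, which proves a). Part c) follows from $f_i\in G$, $i\neq-1$.

The map $G\to A$, $(a,b)\mapsto a-b$, is bijective and preserves the grading by $j-i$.
So $x\in A_{ij}$ can be written as $\sum_r(a_r-b_r)$ with $(a_r,b_r)\in G_{i+r,j+r}$.
Then $x=a_0-b_{-1}$ and $a_r=b_{r-1}$ for $r\neq0$.
The sequences $a_0,a_1,\ldots$ and $b_{-1},b_{-2},\ldots$ are of the two kinds above.
This proves the first claims of b).
The pairs $(x,\Phi_0x)$ and $(\Phi_1y,y)$ span $G$ by dimension, whence~\eqref{eq:Gij}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}b]
Take a datum. The graph of the operator~\eqref{eq:B} is spanned by the pairs $(x,\Phi_0x)$ and $(\Phi_1y,y)$,
that is, by pairs of three kinds:
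$$
(e_{ij},e_{i+1,j+1}),\ i\sim j;\qquad
(e_{ij},0),\ e_{ij}\in A_0,\ i\not\sim j;\qquad
(0,e_{ij}),\ e_{ij}\in A_1,\ i-1\not\sim j-1.
$$
Order the basis by $\prec$. Let $P_0$ be the algebra of block lower triangular matrices whose blocks are the classes $C$
and the remaining singletons. Let $P_1$ be the algebra of block upper triangular matrices whose blocks are the sets $C+1$
and the remaining singletons.
The pairs of the first kind span a subalgebra of $P_0\times P_1$, and the others span an ideal of $P_0\times P_1$.
So the graph is a subalgebra, and~\eqref{eq:B} is an RB-operator.
The matrix $\sum_i(1+t)^ie_{ii}$ satisfies the inclusion which characterizes $g(t)$. Hence $e_i=e_{ii}$ and the operator is regular.

Conversely, let $R$ be regular. Choose matrix units indexed by $\Omega$ with $e_{ii}=e_i$.
By Lemma~\ref{lem:grading}b, each $e_{ij}$ lies in $A_0$ or in $A_1$.
Suppose that $i<j$ and $e_{ij},e_{ji}\in A_0$. Then $e_i=e_{ij}e_{ji}\in A_0$, so $i\geq0$.
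For $r=\max\Omega-i$ we have $\Phi_0^re_i\neq0$ but $\Phi_0^re_{ij}=0$, a contradiction.
Likewise, $e_{ij}$ and $e_{ji}$ cannot both lie in $A_1$.
Therefore the rule ``$i\prec j$ if $i\neq j$ and $e_{ij}\in A_1$'' defines a linear order on $\Omega$.

By~\eqref{eq:Gij}, for any integers $i,j$ there are two possibilities.
Either $G_{ij}=(A_0\cap A_{ij})\times(A_1\cap A_{i+1,j+1})$,
or $e_{ij}$ and $e_{i+1,j+1}$ lie in the same subalgebra $A_0$ or $A_1$, and
$$
G_{ij}=F(e_{ij},c_{ij}e_{i+1,j+1}),\qquad c_{ij}\neq0.
$$
Write $i\sim j$ in the second case. Then $i\sim i$ exactly for $i\in\Omega'$, while $G_{-1,-1}=0$.

Let $i\sim j$ and $i\neq j$. Then $e_{ji}$ and $e_{j+1,i+1}$ both lie in the other subalgebra, so $G_{ji}$ is a line.
The product $G_{ij}G_{ji}\subseteq G_{ii}$ is nonzero. Hence $i\in\Omega'$, $G_{ii}=Ff_i$, and $j\sim i$.
Multiplication in $G$ also gives transitivity and $c_{ij}c_{jh}=c_{ih}$.
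So $\sim$ is an equivalence relation on $\Omega'$, and $i\mapsto i+1$ preserves $\prec$ on each class.

If $i\sim j$ and $h\not\sim i$, then left multiplication by a generator of $G_{ij}$ maps $G_{jh}$ bijectively onto $G_{ih}$.
For $h\in\Omega$, the first components show that $i\prec h\Leftrightarrow j\prec h$.
For $h+1\in\Omega$, the second components show that $i+1\prec h+1\Leftrightarrow j+1\prec h+1$.
Thus every class and its shift are intervals, and $(s,\prec,\sim)$ is a datum.

Finally, write $c_{ij}=c_i/c_j$ and choose nonzero $d_i$, $i\in\Omega$, with $d_{i+1}=c_id_i$ for $i\in\Omega'$.
Replacing $e_{ij}$ by $(d_i/d_j)e_{ij}$ makes all $c_{ij}$ equal to $1$. Then $G$ is the graph of $B_{s,\prec,\sim}$.
The datum was defined in terms of $R$ alone, so it is unique.
\end{proof}

Transposition reverses $\prec$ and preserves $s$ and $\sim$.
The map $\phi$ interchanges the two components of $G$, so it replaces $e_i$ by $e_{-1-i}$ and $s$ by $n-s$.

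\begin{proof}[Proof of Theorem~\ref{thm:main}b]
Let $n\geq3$ and $k+l\geq2n-2$. By Lemma~\ref{lem:grading}, $k,l\leq m$.
If $m<n$, then $k=l=m=n-1$. A chain of $m$ nonzero iterates of $\Phi_0$ or $\Phi_1$ must pass through all nonzero spaces $A_{ii}$.
So each of them meets both $A_0$ and $A_1$, and $n\geq2m=2n-2$, which is false.
Hence $R$ is regular. Up to equivalence, $R=B_{s,\prec,\sim}$ with $s\leq n-s$.

Since $-1\notin\Omega'$, neither index of a matrix unit passes between $-1$ and $0$ under iteration of $\Phi_0$ or $\Phi_1$.
Also $e_i\in A_0$ for $i\geq0$. It follows that
$$
k=n-s,\qquad l\leq\max\{s,n-s-1\}.
$$
If $s\geq1$, then $k+l\leq\max\{n,2n-3\}<2n-2$. So $s=0$ and $k=n$.
Now $l-1$ is the largest $r$ for which there exist $i<j$ with $i+u\sim j+u$ for all $0\leq u<r$.

We have $l=n-1$ exactly when $\Omega'$ is a single class.
Then $\prec$ is the usual order or its reverse, and $R$ is equivalent to $B_1$.

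Let $l=n-2$, so that there are at least two classes.
For $n=3$ the classes are singletons and $\prec$ is arbitrary. This gives three orders up to reversal, all covered by (I)--(III).
For $n\geq4$, the condition $j+n-4\in\Omega'$ leaves only $(i,j)=(0,1),(1,2),(0,2)$.
These pairs give the partitions in (I), (II), (III), respectively, and each of these partitions does give $l=n-2$.

In case (I), the shift preserves $\prec$ on $C=\{0,\ldots,n-3\}$, so up to reversal $0\prec\ldots\prec n-2$.
The intervals $C$ and $C+1$ overlap, so their union is an interval, and $n-1$ is first or last.
Case (II) is analogous.
In case (III), up to reversal $i\prec i+2$ for all $i$.
The odd elements of $\Omega$ form the shift of the even class.
The even elements form the union of the even class and the shift of the odd class, and both of these contain $2$.
So both sets are intervals, as stated in (III).
No two of the six data are equal or related by reversal, and $\phi$ does not preserve $s=0$.
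Hence the six operators are inequivalent.

For $n=2$, the inequality $k+l\geq3$ forces $m=2$. The estimates above give $s=0$ up to $\phi$, and $R$ is equivalent to $B_1$.
\end{proof}

\section{Lower degrees in weight zero}

We return to the notation of Section~\ref{sec:zero}.
The grading in the next proof extends the one used in~\cite[Lemma~5.23]{Unital} for a single Jordan block.

\begin{lemma}\label{lem:long}
Let $\charr F=0$ and $n\leq2m-4$. Then $R^{2m-2}\neq0$.
\end{lemma}

\begin{proof}
Put $N=R(1)$, so that $N_j=N^j/j!$. Let $L$ and $L'$ be the left and right multiplications by $N$ on $A$.
By~\eqref{RB}, $[L,R]=[L',R]=R^2$, and hence
\begin{equation}\label{eq:powers}
i!\,R^{i+1}=(\ad L)^i(R)=(\ad L')^i(R).
\end{equation}
Write $V=V'\oplus V''$, where $V'$ is a Jordan block of $N$ with basis $e_1,\ldots,e_m$, $Ne_j=e_{j-1}$,
and $V''$ is an $N$-invariant subspace with $\dim V''\leq m-4$.
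Complete $N$ blockwise to an $\mathfrak{sl}_2$-triple $(N,H,Y)$.
We call the eigenvalues of $H$ on $V$, $A$ and $\End A$ \emph{levels}; thus $e_{ij}$ has level $2(j-i)$.

We have $A=C\oplus D\oplus\End V''$, where $C=\End V'$ and $D$ is the sum of the two off-diagonal blocks.
All three summands are stable under $\mathfrak{sl}_2$, $L$ and $L'$. Let $\pi$ be the projection onto $C$.
The module $C$ is the sum of pairwise nonisomorphic irreducible modules $C_0,\ldots,C_{m-1}$,
where $C_j$ has extreme vectors $\pi(N^j)$ and $\pi(Y^j)$.
In absolute value, the levels of $D$ are at most $2m-6$, and those of $\End V''$ are at most $2m-10$.
The trivial module does not occur in $D$.

Since $R$ commutes with $\ad N$, its homogeneous components are highest weight vectors.
So $R=\sum_{w\geq0}R_w$, where $R_w$ has level $w$, and $R_0$ commutes with $\mathfrak{sl}_2$.
The modules $C_{m-1}$ and $C_{m-2}$ occur in $A$ only once, and $R(N^j)=N^{j+1}/(j+1)$.
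Hence $R_0$ vanishes on them, and its image has no components in them.

\emph{Step 1.} By the above, $R(e_{1,m-1}),R(e_{2m})\in Fe_{1m}$ and
$$
y:=R(e_{m1})=\mu e_{m-1,1}+\mu'e_{m2}+(\text{terms of level}\geq6-2m).
$$
Suppose that $\mu=\mu'=0$. Then the level $6-2m$ parts of $R(e_{m-1,1})=Ny-R(y)$ and $R(e_{m2})=yN-R(y)$
lie in $\Imm R_0$, so they have no component in $C_{m-1}$.
But $N^{m-2}=(\ad N)^{2m-4}x$ for some $x\in\Span\{e_{m-1,1},e_{m2}\}$,
and $(\ad N)^{2m-4}R(x)=N^{m-1}/(m-1)$ requires such a component.

Applying, if necessary, the antiautomorphism which reverses every Jordan block, we may therefore assume that $\mu\neq0$.
The kernel $K$ contains $e_{1m}$, and so it contains
$$
N^{m-3}ye_{1m}\in\mu e_{2m}+Fe_{1m},\qquad e_{1m}yN^{m-3}\in\mu'e_{1,m-1}+Fe_{1m}.
$$
Since $N^{m-2}=e_{1,m-1}+e_{2m}\notin K$, we conclude that $e_{1,m-1}\notin K$ and $\mu'=0$.

\emph{Step 2.} We show that the blocks $C\to D$ and $D\to C$ of $R_0$ vanish.
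Fix $1\leq j\leq m-1$. The matrix $N^{j-1}ye_{1m}\in K$ has lowest component $\mu e_{m-j,m}$, so $R_0(e_{m-j,m})=0$.
As $\tr(e_{m-j,m}Y^j)\neq0$, this matrix unit has a nonzero component in $C_j$. Hence $R_0(C_j)=0$.

Suppose that $\pi R_0(x)=\pi(Y^j)$ for some $x$ of level $-2j$, and put $z=R(x)N^{j-1}y\in I$.
Comparing levels, we get $z_{m1}=\mu(Y^j)_{m,m-j}\neq0$.
Then $K$ contains $e_{1m}zN^{m-2}\in z_{m1}e_{1,m-1}+Fe_{1m}$, contrary to Step~1.
So both blocks can involve only the trivial module $C_0$, which does not occur in $D$.

\emph{Step 3.} Let $w$ be minimal with $\rho=\pi R_w|_C\neq0$. Since $R(N^{m-2})=N^{m-1}/(m-1)$, we have $w\in\{0,2\}$.
Let $i$ be maximal with $\tau=(\ad L)^i(\rho)/i!\neq0$.
By~\eqref{eq:powers}, $\tau$ commutes with $L$ and $L'$, it is the lowest component of $\pi R^{i+1}|_C$, and its level is $2i+w$.
Moreover,
\begin{equation}\label{eq:vanish}
\pi R^{i+2}|_C\ \text{ has no component of level }2i+w+2.
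\end{equation}
The operator $R^{i+1}$ has no components of level less than $2i$.
Its component $\kappa=(\ad L)^i(R_0)/i!$ of level $2i$ has zero blocks $C\to D$ and $D\to C$ by Step~2.
If $w=2$, its block $C\to C$ is zero as well.

Consider the component of level $4-2m+2i+w$ of $\pi R^{i+2}(e_{m1})=\pi R^{i+1}(y)$.
Apart from $\mu e_{m-1,1}$, only the level $6-2m$ part of $y$ can contribute to it.
This part lies in $C\oplus D$, and it contributes only if $w=2$, through $\pi\kappa$; so its contribution is zero.
By~\eqref{eq:vanish}, $N\tau(e_{m1})=\tau(e_{m-1,1})=0$.
Since $e_{m1}$ generates $C$ under $L$ and $L'$, we get $\tau(e_{m1})=ce_{1j}$ for some $j$ and some $c\neq0$.

Suppose that $j<m$, and put $x=e_{m1}N^{m-1-j}$. Then $\tau(x)=ce_{1,m-1}$.
The only possible component of $R^{i+1}(x)$ of smaller level is $\kappa(x)$, for $w=2$.
It has level $2m-6$, so it lies in $C\oplus D$ and vanishes.
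Thus $R^{i+1}(x)\in ce_{1,m-1}+Fe_{1m}$, and $R^{i+2}(x)$ is a nonzero multiple of $e_{1m}$ by Step~1.
This contradicts~\eqref{eq:vanish}.
Hence $j=m$ and $2i+w=4m-4$. So $i+1\geq2m-2$, while $R^{i+1}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Let $\charr F=0$ and let $d=\deg R$ be even. By~\eqref{eq:top}, $d\leq2m$.
If $d=2m$, then $R(1)$ has at least two Jordan blocks of size $m$ by Lemma~\ref{lem:even}, so $n\geq d$.
If $d\leq2m-2$, then Lemma~\ref{lem:long} gives $n\geq2m-3\geq d-1$.

Now let $F$ be arbitrary. An RB-operator $R$ of weight zero on a corner $eAe$, $e^2=e$,
extends to the RB-operator $x\mapsto R(exe)$ on $A$ of the same degree.
So $B_0$ on $M_k(F)$, $k\leq n$, realizes every odd degree $2k-1$.
It remains to realize the degree $2k$ on $M_{2k}(F)=M_k(F)\otimes M_2(F)$.

We have $\tr(B_0(a)b+aB_0(b))=0$. Indeed, $\tr(B_0(e_{ij})e_{pq})$ vanishes unless $i+p=j+q+1$.
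In that case it equals $1$ if $i\leq\min\{j,q\}$, $-1$ if $i>\max\{j,q\}$, and $0$ otherwise;
and interchanging $(i,j)$ with $(p,q)$ interchanges the first two conditions.

Let $T(a)=\tr(a)1$ on $M_k(F)$, and let $Q(u)=u_{21}e_{12}$ on $M_2(F)$. Then $Q$ is an RB-operator and $Q^2=0$. Put
$$
R=B_0\otimes\id+T\otimes Q.
$$
For $x=a\otimes u$ and $y=b\otimes v$,
$$
R(x)y+xR(y)=(B_0(a)b+aB_0(b))\otimes uv+\tr(a)\,b\otimes Q(u)v+\tr(b)\,a\otimes uQ(v).
$$
Applying $B_0\otimes\id$ to this element gives three of the four terms of $R(x)R(y)$.
Applying $T\otimes Q$ kills the first summand and gives the fourth term. So $R$ satisfies~\eqref{RB}. Finally,
$$
R^r=B_0^r\otimes\id+\sum_{i+j=r-1}B_0^iTB_0^j\otimes Q,\qquad
B_0^iTB_0^j(a)=(-1)^j\tr(aB_0^j(1))\,B_0^i(1).
$$
The map $B_0^iTB_0^j$ is nonzero exactly when $i,j\leq k-1$, and $B_0^{2k-1}=0$.
Hence $R^{2k-1}\neq0$ and $R^{2k}=0$.
\end{proof}

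\begin{thebibliography}{99}

\bibitem{Aguiar}
M. Aguiar, Infinitesimal Hopf algebras, Contemp. Math. 267 (2000), 1--29.

\bibitem{Baxter}
G. Baxter, An analytic problem whose solution follows from a simple algebraic identity, Pacific J. Math. 10 (1960), 731--742.

\bibitem{GG}
M. Goncharov, V. Gubarev, Rota---Baxter operators of nonzero weight on the matrix algebra of order three, arXiv:1911.13020.

\bibitem{Unital}
V. Gubarev, Rota---Baxter operators on unital algebras, arXiv:1805.00723.

\bibitem{Spectrum}
V. Gubarev, Spectrum of Rota---Baxter operators, arXiv:2006.02654.

\bibitem{M3}
V. Gubarev, Rota---Baxter operators of weight zero on the matrix algebra of order three without unit in kernel, arXiv:2412.00825.

\bibitem{Extremal}
V. Gubarev, Extremal Rota---Baxter operators on matrix algebras, arXiv:2609.05647.

\bibitem{Guo}
L. Guo, An Introduction to Rota---Baxter Algebra, International Press, 2012.

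\bibitem{OP}
O. Ogievetsky, T. Popov, $R$-matrices in rime, Adv. Theor. Math. Phys. 14 (2010), 439--505.

\bibitem{Polishchuk}
A. Polishchuk, Massey products on cycles of projective lines and trigonometric solutions of the Yang---Baxter equations, arXiv:math/0612761.

\bibitem{Schedler}
T. Schedler, Trigonometric solutions of the associative Yang---Baxter equation, arXiv:math/0212258.

\bibitem{STS}
M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix?, Funct. Anal. Appl. 17 (1983), 259--272.

\bibitem{ZGZ}
Y. Zhang, X. Gao, J. Zheng, Weighted infinitesimal unitary bialgebras on matrix algebras and weighted associative Yang---Baxter equations, arXiv:1811.00842.

\end{thebibliography}
\end{document}
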